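\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\mathrm{\Gamma L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\G}{\mathrm{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Parabolic factors]{Parabolic Factors of Almost Simple Classical Groups:\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

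\begin{abstract}
Guralnick, Li, Wang and Xia list the factorizations $G=HK$ of almost simple classical groups in which each factor has exactly one nonsolvable composition factor. We show that infinite families are missing from the list, so that their main theorem is false as stated. We then give a short proof, in corrected form, of the case in which the omissions occur and which those authors regard as the hardest: $H$ stabilizes a maximal totally singular subspace and its solvable residual is not quasisimple. The answer depends on a field of self-adjoint scalars, and no decomposition of the unipotent radical is needed. The other cases of the classification are not reproved.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{factorization} of a finite group $G$ is an equality $G=HK$ with $H$ and $K$ subgroups. For almost simple $G$, Liebeck, Praeger and Saxl~\cite{LPS} found the factorizations with maximal factors. Solvable factors are the subject of~\cite{LX,BL,Feng}, and factors with several nonsolvable composition factors are the subject of~\cite{LX2}. Guralnick, Li, Wang and Xia~\cite{GLWX} address the remaining case, where $G$ is classical and $H$ and $K$ are core-free with one nonsolvable composition factor each.

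Write $X^{(\infty)}$ for the solvable residual of a group $X$, and $L$ for the socle of $G$. In the language of~\cite{GLWX}, the triple $(G,H,K)$ \emph{tightly contains} $(G_0,H_0,K_0)$ if each of its members contains the corresponding member of the second triple and has the same solvable residual, and
\begin{equation}\label{Outer}
G/L=(HL/L)(KL/L).
\end{equation}
The main result \cite[Theorem~1.3]{GLWX} asserts that $G=HK$ exactly when $(G,H,K)$ tightly contains an entry of Tables~10.1--10.9 there, up to automorphisms, conjugation and interchange of the factors. (All numbering refers to the four-author version.) This assertion cannot be proved at full strength, because it has counterexamples.

\begin{theorem}\label{ThmMissing}
Let $q$ be even and $m=2a\geqslant4$. Then $G=\Sp_{2m}(q)$ has a factorization $G=HK$ with
\[
H=q^{m(m+1)/2}{:}\SL_a(q^2)\quad\text{and}\quad K=\Omega^-_{2m}(q)
\]
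such that $(G,H,K)$ tightly contains no triple equivalent to an entry in the tables of~\cite{GLWX}.
\end{theorem}

The proof, in Subsection~\ref{SecDirect}, can be read independently of the rest of the paper. Two more missing families are given in Subsection~\ref{SecMore}.

All three families arise from unipotent radicals of parabolic subgroups, which the introduction of~\cite{GLWX} singles out as the most difficult part of the classification. Our main purpose is to prove a correct version of that part by a simpler method.

Let $L$ be as in Table~\ref{TabSetup}, with $q=p^f$, natural module $V$ and sesquilinear form $\beta$. Let $G\geqslant L$ be a group of projective semisimilarities of $V$, and let $B$ be the stabilizer in $G$ of the object in the third column.

\begin{table}[htbp]
\caption{The groups $L$ and $B$}\label{TabSetup}
\small
\begin{tabular}{|l|l|l|l|}
\hline
$L$ & Conditions & $B$ stabilizes & $B^{(\infty)}$\\
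\hline
$\mathrm{PSU}_{2m}(q)$ & $m\geqslant2$ & a nonsingular $1$-space & $\SU_{2m-1}(q)$\\
$\mathrm{P\Omega}^+_{2m}(q)$ & $m\geqslant4$ & a nonsingular $1$-space & $\Omega_{2m-1}(q)$\\
$\Omega_{2m+1}(q)$ & $m\geqslant3$, $q$ odd & a hyperplane of minus type & $\Omega^-_{2m}(q)$\\
$\Sp_{2m}(q)$ & $m\geqslant2$, $q$ even, $q^m>4$ & a quadratic form of minus type & $\Omega^-_{2m}(q)$\\
\hline
\end{tabular}
\end{table}

Let $U$ be a totally singular $m$-space, $W=V/U^\perp$, and $R$ the unipotent radical of $L_U$. For a nonsolvable subgroup $H$ of $G_U$, put $P=H\cap R$, and let $S$ be the solvable residual of the group induced on $W$ by the preimage of $H$. If $H$ is transitive on the $1$-spaces of $W$, then in the situation below $F=\End_S(W)$ is a field, on which $H$ acts by conjugation.

When $\dim V$ is even, we identify $\eta\in R$ with the $\bbF_p$-bilinear form
\[
r(x+U,y+U)=\Tr\beta(\eta x-x,y)
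\]
on $W$. Here and throughout, $\Tr$ is the trace down to $\bbF_p$. We call $P$ \emph{alternating} if all its forms are alternating, and we define the subfield
\begin{equation}\label{DefE}
E=\{\lambda\in F\mid r(\lambda x,y)=r(x,\lambda y)\text{ for all }r\in P\text{ and }x,y\in W\}.
\end{equation}

\begin{theorem}\label{ThmMain}
With this notation, suppose that $|W|\notin\{2^3,2^4,2^6,3^3,3^4,3^6\}$, that $H^{(\infty)}$ is not quasisimple, and that $B^{(\infty)}\leqslant K\leqslant B$. Then $G=HK$ if and only if~\eqref{Outer} holds, $H$ is transitive on the $1$-spaces of $W$, and one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $L$ is unitary or orthogonal of plus type, and $E=\bbF_q$;
\item $L$ is orthogonal of plus type, $q\in\{2,4\}$, $E=\bbF_{q^2}$, $H$ induces $\Aut(E)$, and $K=B$;
\item $L$ is orthogonal in odd dimension, and $P=R$;
\item $L$ is symplectic, $P$ is alternating, $|E|\leqslant4$, $H$ induces $\Aut(E)$, and $K=B$;
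\item $L$ is symplectic, $P$ is not alternating, and either $K\geqslant B\cap L$ or the fixed field of $H\cap L$ in $E$ has odd degree over $\bbF_q$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{ThmMain} falls short of a full corrected classification. For non-quasisimple $H^{(\infty)}$, and apart from the eighteen socles excluded by the condition on $|W|$, it replaces the following entries of~\cite{GLWX}: row~1 of Tables~10.2 and~10.4, rows~1--3 of Table~10.6, and rows~7--11 of Table~10.8. We do not reprove the other rows, the reduction to subspace stabilizers, or the computations in small groups. Nor do we claim that there are no omissions elsewhere.
\end{remark}

Subgroups transitive on subspaces were studied in~\cite{LPS2,GGP}. The work closest to ours is~\cite[\S\S4.2, 5.2, 7.6, 8.7]{GLWX}, together with its solvable counterpart~\cite{Feng}. In~\cite{GLWX} the abelian radicals are decomposed into twisted tensor products, family by family. Sufficiency is then imported from the linearized polynomial calculations of~\cite{Feng} by restriction to a Singer cycle, and necessity from the maximal factorizations in~\cite{LPS}.

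We use none of these ingredients. The only classification we quote is Hering's theorem on transitive linear groups, which~\cite{GLWX} also uses. A single orbit calculation, Proposition~\ref{PropOrbits}, gives both implications in all three even-dimensional families. It does not require $H$ to split over $P$.

Several ideas are inherited. The projection to $W$ followed by Hering's theorem is taken from~\cite{GLWX}, as is the Frattini argument in Section~\ref{SecOdd}; see~\cite{BL} for the solvable analogue of~(c). The field $E$ is an intrinsic version of the greatest common divisors in~\cite{Feng,GLWX}. Self-adjoint operators are a standard tool for systems of forms (see, for instance,~\cite{JWilson}). The trace mechanism behind $q\in\{2,4\}$ already underlies the field-extension examples of~\cite{LPS}. Lemma~\ref{LemAverage} combines the usual averaging of a cocycle with the vanishing sum from the Chevalley--Warning theorem.

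\section{Preliminaries and approach}\label{SecPre}

Groups act on the left. In this section $W$ is an $\bbF_p$-space of dimension at least $3$ with $|W|\notin\{2^3,2^4,2^6,3^3,3^4,3^6\}$. We write $W^\#=W\setminus\{0\}$ and $W^*=\Hom(W,\bbF_p)$. A \emph{form} is an $\bbF_p$-bilinear form. A scalar $\lambda$ is \emph{self-adjoint} for a form $r$ if $r(\lambda x,y)=r(x,\lambda y)$ identically, and $r$ is \emph{$k$-balanced} if every element of the field $k$ is self-adjoint for it.

\subsection{Transitive linear groups}

\begin{theorem}[Hering~\cite{Hering}; see {\cite[Appendix~1]{Liebeck}}]\label{ThmHering}
Let $M\leqslant\GL(W)$ be nonsolvable and transitive on $W^\#$. Then $S=M^{(\infty)}$ is quasisimple and transitive on $W^\#$, and $F=\End_S(W)$ is a field. With $a=\dim_FW$, the group $S$ is $\SL_a(F)$ with $a\geqslant2$, $\Sp_a(F)$ with $a\geqslant4$, or $\G_2(F)$ with $a=6$ and $p=2$, in its natural action.
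\end{theorem}

Unless $S=\SL_a(F)$ with $a\geqslant3$, the group $S$ preserves a symplectic form $\omega$ over $F$, and $w^\perp$ refers to $\omega$. For $w\in W^\#$ we use three standard facts about these natural modules; see~\cite[\S\S3.3, 3.5, 4.3]{Wilson}, and~\cite{Lubeck} for the third.
\begin{enumerate}[(T1)]
\item If $a\geqslant3$, then $S_w$ is perfect.
\item If $S=\SL_a(F)$ with $a\geqslant3$, then $S_w$ is transitive on $W\setminus Fw$. Otherwise each coset $x+w^\perp\neq w^\perp$ is an $S_w$-orbit. The set $w^\perp\setminus Fw$ is one orbit for $\Sp_a(F)$ with $a\geqslant4$. For $\G_2(F)$ it consists of the two orbits $\Pi\setminus Fw$ and $w^\perp\setminus\Pi$, where $\Pi$ is a $3$-space over $F$.
\item The kernel of $\omega\colon\bigwedge^2_FW\to F$ is irreducible for $\G_2(F)$.
\end{enumerate}
The restriction on $|W|$ removes the small exceptions to these facts.

\subsection{Invariant groups of forms}

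Let $S$ and $F$ be as in Theorem~\ref{ThmHering}, and let $P$ be an $S$-invariant additive group of skew-symmetric forms on $W$. Define $E$ by~\eqref{DefE}, and for $w\in W^\#$ put
\[
A(w)=\{x\in W\mid r(w,x)=0\text{ for all }r\in P\}.
\]

\begin{lemma}\label{LemAdjoint}
Let $r$ be a skew-symmetric form on an $F$-space, and let $\lambda\in F^\times$. Then $r(x,\lambda x)=0$ for all $x$ if and only if $r$ is alternating and $\lambda$ is self-adjoint for $r$.
\end{lemma}

\begin{proof}
Polarizing $r(x,\lambda x)=0$ shows that $\lambda$ is self-adjoint, so we may assume that it is. For odd $p$, the form $r$ is alternating and $r(x,\lambda x)=r(\lambda x,x)=-r(x,\lambda x)$. For $p=2$, write $\lambda=\mu^2$ with $\mu$ a power of $\lambda$; then $r(x,\lambda x)=r(\mu x,\mu x)$.
\end{proof}

\begin{lemma}\label{LemAnn}
The following statements hold.
\begin{enumerate}[{\rm(a)}]
\item If $P$ is not alternating, then $A(w)=0$.
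\item If $P$ is alternating and not centralized by $S$, then $A(w)=Ew$.
\item If $S$ centralizes $P$, then $P$ is alternating and $E=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is $F$-linear and transitive on $W^\#$, we have $\lambda w\in A(w)$ exactly when $r(x,\lambda x)=0$ for all $r\in P$ and $x\in W$. By Lemma~\ref{LemAdjoint}, $A(w)\cap Fw$ is therefore $Ew$ if $P$ is alternating, and $0$ otherwise.

If $S$ centralizes $P$, then $A(w)$ contains $gx-x$ for all $g\in S_w$ and $x\in W$. It then contains $Fw$ by~(T2), and~(c) follows.

For~(a) and~(b), suppose that $A(w)\nsubseteq Fw$. The additive group $A(w)$ is $S_w$-invariant. By~(T2) it contains the $F$-space $W_0$, where $W_0=W$ for $\SL_a(F)$ with $a\geqslant3$, $W_0=\Pi$ for $\G_2(F)$, and $W_0=w^\perp$ otherwise. In particular $Fw\subseteq A(w)$, so $P$ is alternating and $E=F$.

Each $r\in P$ is thus $\Tr\circ\rho$ for an alternating $F$-bilinear map $\rho$, and $\rho(gw,gx)=0$ for $g\in S$ and $x\in W_0$. The elements $gw\wedge gx$ span $\bigwedge^2_FW$ in the first case. In the other cases they span $\ker\omega$, by~(T3) when $S=\G_2(F)$. Hence $\rho$ is zero or a multiple of $\omega$, and $S$ centralizes $P$.
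\end{proof}

\subsection{Traces and averages}

\begin{lemma}\label{LemTrace}
Let $E/k$ be an extension of finite fields, and let $T=\{t\in E\mid\Tr_{E/k}(t)=1\}$. A subgroup $C$ of $\Aut(E)$ is transitive on $T$ if and only if either $E=k$, or $|k|\in\{2,4\}$, $[E:k]=2$ and $C=\Aut(E)$. In the second case $C$ is regular.
\end{lemma}

\begin{proof}
Let $|k|=p^e$ and $\ell=[E:k]\geqslant2$. Then
\[
|C|\leqslant e\ell\leqslant2e(\ell-1)\leqslant p^{e(\ell-1)}=|T|,
\]
with equality throughout exactly in the second case. In that case $C$ is a cyclic $2$-group whose involution acts on $T$ as $t\mapsto t+1$, so $C$ is regular.
\end{proof}

\begin{lemma}\label{LemAverage}
Let $H$ act linearly on $W$ and on an $\bbF_p$-space $D$, and let $Y\trianglelefteq H$ be transitive on $W^\#$ and trivial on $D$. For $h\in H$, let $c_h\colon W\to D$ be a polynomial map over $\bbF_p$ of degree at most $2$ with $c_h(0)=0$. Suppose that
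\begin{equation}\label{Cocycle}
c_{hh'}(w)=h'^{-1}c_h(h'w)+c_{h'}(w),
\end{equation}
and that $c_y(w)=0$ whenever $y\in Y$ fixes $w$. Then there is a function $\varphi\colon W^\#\to D$ with
\[
c_h(w)=h^{-1}\varphi(hw)-\varphi(w)\quad\text{for all }h\in H\text{ and }w\in W^\#.
\]
\end{lemma}

\begin{proof}
Fix $w_0\in W^\#$ and put $\varphi(yw_0)=c_y(w_0)$ for $y\in Y$. This is well defined and gives the required formula for $h\in Y$. Since $|W^\#|\equiv-1\pmod p$, we may add a constant to $\varphi$ so that its values sum to $0$.

The functions $d_h(w)=c_h(w)-h^{-1}\varphi(hw)+\varphi(w)$ satisfy~\eqref{Cocycle} and vanish for $h\in Y$. Writing $hy=y'h$ with $y,y'\in Y$, we get $d_h(yw)=d_h(w)$, so $d_h$ is constant. A monomial of degree at most $2$ omits one of the coordinates of $W$, and hence sums to $0$ over $W$. Thus $c_h$ sums to $0$ over $W^\#$. So does the constant $d_h$, which is therefore $0$.
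\end{proof}

\subsection{One action for three families}\label{SecModel}

Let $W$ be a vector space over a field $k$ of characteristic $p$, and put
\[
X=\{(u,w)\in W^*\times W\mid u(\lambda w)=\Tr(\lambda)\text{ for all }\lambda\in k\}.
\]
The set $X$ projects onto $W^\#$. Its fibre $X_w$ is a coset of the annihilator of $kw$ in $W^*$.

Consider the pairs $(g,r)$, where $g\in\GaL_k(W)$ and $r$ is a skew-symmetric $k$-balanced form, required to be alternating unless $k=\bbF_2$. The map $\delta_r(x)=r(x,x)$ lies in $W^*$. With $r^g(x,y)=r(gx,gy)$, these pairs form a group under $(g,r)(g',r')=(gg',r^{g'}+r')$. This group acts on $X$ by
\begin{equation}\label{Action}
(g,r)(u,w)=\big((u+r(w,\cdot)+\delta_r)\circ g^{-1},\,gw\big).
\end{equation}
Indeed, $r(w,\cdot)+\delta_r$ vanishes on $kw$, trivially if $k=\bbF_2$ and by Lemma~\ref{LemAdjoint} otherwise.

Let $H$ be a subgroup whose image $M$ in $\GaL_k(W)$ is nonsolvable and transitive on $W^\#$. Take $S$, $F$ and $a$ from Theorem~\ref{ThmHering}, and put
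\[
P=\{r\mid(1,r)\in H\},\qquad Y=\{(g,r)\in H\mid g\in S\}=PH^{(\infty)}.
\]
Then $k\subseteq E\subseteq F$, and $H$ acts on $E$ with $Y$ acting trivially.

The group $H^{(\infty)}$ is quasisimple if and only if $S$ centralizes $P$. One direction holds because a perfect central extension of $S$ is quasisimple. For the other, $[P,H^{(\infty)}]$ is central in a quasisimple $H^{(\infty)}$, and the three subgroups lemma applies.

The next lemma takes the place of~(T1) when $a=2$.

\begin{lemma}\label{LemTwo}
Let $a=2$, and let $(g,r)\in Y$ fix $w\in W^\#$. Then the restriction of $r$ to $Fw$ is $E$-balanced, and it is alternating if $P$ is.
\end{lemma}

\begin{proof}
We may assume $g\neq1$. Choose an $F$-basis $w,z$ with $gz=z+w$. For $t\in F$, choose $(g_t,r_t)\in Y$ with $g_tw=w$ and $g_tz=z+tw$, taking $r_1=r$. Put $f_t(\alpha,\mu)=r_t(\alpha w,\mu w)$.

As $g$ and $g_t$ commute, $(r^{g_t}-r)-(r_t^g-r_t)\in P$. Evaluation at $(\alpha w,\mu z)$ shows that $f_1(\alpha,t\mu)-f_t(\alpha,\mu)$ is an $E$-balanced form on $F$. By skew-symmetry, so is $f_1(t\alpha,\mu)-f_t(\alpha,\mu)$. Hence $\Delta_tf_1$ is $E$-balanced, where
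\[
(\Delta_t\psi)(\alpha,\mu)=\psi(t\alpha,\mu)-\psi(\alpha,t\mu).
\]
For $t\in E$ this gives $\Delta_t^2f_1=0$. But $\Delta_t$ is a difference of two commuting operators, each equal to its own $|F|$th power. So $\Delta_t=\Delta_t^{|F|}$, and $\Delta_tf_1=0$ as required.

The last assertion needs proof only for $p=2$. Then $(g,r)^2=(1,r^g+r)$, so $r^g+r$ is alternating. Thus $\delta_r$ is $g$-invariant, and it vanishes on $(g-1)W=Fw$.
\end{proof}

\begin{proposition}\label{PropOrbits}
Let $T=\{t\in E\mid\Tr_{E/k}(t)=1\}$.
\begin{enumerate}[{\rm(a)}]
\item If $P$ is not alternating, then $Y$ is transitive on $X$.
\item If $P$ is alternating, then there is an $H$-equivariant surjection $\tau\colon X\to T$. If moreover $S$ does not centralize $P$, then the fibres of $\tau$ are the $Y$-orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $P$ acts on $X_w$ through the group of translations
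\[
J_w=\{r(w,\cdot)+\delta_r\mid r\in P\}\leqslant W^*.
\]
A vector $x$ is annihilated by $J_w$ exactly when $r(w+x,x)=0$ for all $r\in P$. In case~(a) we have $k=\bbF_2$, and Lemma~\ref{LemAnn}(a) forces $x\in\{0,w\}$. So $J_w$ is the whole annihilator of $kw$, and $P$ is transitive on $X_w$. This proves~(a).

Now let $P$ be alternating. For $(u,w)\in X$ and $h=(g,r)\in H$, define $t(u,w)\in T$ and $c_h(w)\in D=\ker\Tr_{E/k}$ by
\[
\Tr(\lambda\,t(u,w))=u(\lambda w),\qquad
\Tr(\lambda\,c_h(w))=r(w,\lambda w)+r(\lambda w,\lambda w)\qquad(\lambda\in E).
\]
By~\eqref{Action},
\[
t(h(u,w))=h\big(t(u,w)+c_h(w)\big),
\]
so the quadratic maps $c_h$ satisfy~\eqref{Cocycle}. They vanish for $h\in P$ by Lemma~\ref{LemAdjoint}. Thus $y\mapsto c_y(w)$ induces a homomorphism from $Y_w/P\cong S_w$ to $D$. It is trivial by~(T1) if $a\geqslant3$, and by Lemmas~\ref{LemTwo} and~\ref{LemAdjoint} if $a=2$.

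Take $\varphi$ from Lemma~\ref{LemAverage}. Then $\tau(u,w)=t(u,w)-\varphi(w)$ is $H$-equivariant and maps each $X_w$ onto $T$. If $S$ does not centralize $P$, then $J_w$ is the annihilator of $Ew$ by Lemma~\ref{LemAnn}(b). The $P$-orbits on $X_w$ are then the level sets of $\tau$ on $X_w$. Since $Y$ preserves $\tau$ and is transitive on $W^\#$, the result follows.
\end{proof}

\section{Unitary groups and orthogonal groups of plus type}

In Sections~3--5 the hypotheses of Theorem~\ref{ThmMain} are in force. We use two elementary observations.
\begin{itemize}
\item $G=HK$ if and only if $G=HB$ and $B=(H\cap B)K$.
\item Condition~\eqref{Outer} is necessary for $G=HK$. It is sufficient when $L=(H\cap L)(K\cap L)$, since then $HK=HLK$.
\end{itemize}

\subsection{Setup}\label{SecLift}

This subsection also applies in odd dimension. Let $Q$ be the quadratic form on $V$, with $Q(x)=\beta(x,x)$ in the unitary case. Scale it so that the nonsingular $1$-space fixed by $B$ meets
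\[
X=\{v\in V\mid Q(v)=1\}.
\]
The quasisimple group $\SU(V)$ or $\Omega(V)$ is transitive on $X$, and the stabilizer of a vector in that $1$-space has image $B^{(\infty)}$.

Let $\widehat H$ be the group of semi-isometries of $V$ whose images lie in $H$, and put $Y=P\widehat H^{(\infty)}$. Then $\widehat H\cap R=P$, and $Y$ induces $S$ on $W$.

Suppose that $G=HK$. For $v,v'\in X$, some element of $H$ maps $\langle v\rangle$ to $\langle v'\rangle$. It has a lift mapping $v$ to $v'$, and this lift has multiplier $1$. Hence $\widehat H$ is transitive on $X$. Since $X$ projects onto $W^\#$, the group $H$ is transitive on the $1$-spaces of $W$.

We may therefore assume the latter transitivity in proving both implications. Theorem~\ref{ThmHering}, applied to the full preimage of $H$, then shows that $S$ is transitive on $W^\#$. Finally, if $Y$ is transitive on $X$, then $L=(H\cap L)B^{(\infty)}$, and so $G=HK$ is equivalent to~\eqref{Outer}.

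\subsection{Proof of Theorem~\ref{ThmMain} for these groups}

In both families $(V,Q)$ is an orthogonal space of plus type over $\bbF_q$, with maximal totally singular subspace $U$. Identify $W$ with a totally singular complement of $U$, and identify $u\in U$ with $\Tr\beta(u,\cdot)\in W^*$. Then $X$ is the set of Subsection~\ref{SecModel} for $k=\bbF_q$. The semi-isometries of $Q$ stabilizing $U$ are the pairs $(g,r)$ with $r$ alternating, and they act by~\eqref{Action}.

By hypothesis $S$ does not centralize $P$. Proposition~\ref{PropOrbits}(b) and Lemma~\ref{LemTrace} show that $\widehat H$ is transitive on $X$ in exactly two cases. The first is $E=\bbF_q$. Here $Y$ is transitive, and we obtain~(a).

In the second case $q\in\{2,4\}$, $E=\bbF_{q^2}$ and $\widehat H$ induces $\Aut(E)$. This cannot happen for unitary $L$, since there $P\neq0$ and $r(\lambda x,y)=r(x,\lambda^qy)$ for all $r\in R$ and $\lambda\in\bbF_{q^2}$.

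So $L$ is orthogonal. As $q$ is even, we may identify $H$ with $\widehat H$, and $X$ with the set of nonsingular $1$-spaces. Thus $G=HB$. Since $\Aut(E)$ is regular on $T$, the group $H\cap B$ acts trivially on $E$. It therefore consists of linear isometries stabilizing $U$, and these lie in $L$. Hence $H\cap B\leqslant L\cap B=B^{(\infty)}$, so $G=HK$ exactly when $K=B$. This is~(b).\qed

\section{Orthogonal groups in odd dimension}\label{SecOdd}

\subsection{Setup}

Keep the notation of Subsection~\ref{SecLift}. Put $D=U^\perp/U$ and choose a splitting $V/U=D\oplus W$. The set $X$ misses $U^\perp$, and its image in $V/U$ is $D\times W^\#$. A semi-isometry $h$ stabilizing $U$ acts on $V/U$ by
\[
h(s,w)=\big(h(s+c_h(w)),\,hw\big),
\]
where the maps $c_h\colon W\to D$ are additive and satisfy~\eqref{Cocycle}.

The structure of $R$ is standard~\cite[\S3.7.4]{Wilson}. The map $h\mapsto c_h$ takes $R$ onto $\Hom_{\bbF_q}(W,D)$ with kernel $R'=[R,R]$. This kernel consists of the maps $x\mapsto x+N(x+U^\perp)$, where $N\colon W\to U$ is $\bbF_q$-linear and $\beta(Nw,w)=0$ for all $w$.

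\subsection{Proof of Theorem~\ref{ThmMain} in odd dimension}

Suppose that $P=R$. Since $S$ is transitive on $W^\#$ and $R$ induces $\Hom_{\bbF_q}(W,D)$, the group $Y$ is transitive on $D\times W^\#$. Two vectors of $X$ with the same image $(s,w)$ differ by an element of $U$ perpendicular to $w$, and every such element is $Nw$ for some $N$ as above. Hence $Y$ is transitive on $X$, and~(c) is sufficient.

Suppose that $P\neq R$. The group $S$ is irreducible on $W$ over $\bbF_p$, and so also on $R/R'\cong W^*$. As $R'$ lies in the Frattini subgroup of $R$, it follows that $P\leqslant R'$.

Thus $c_h=0$ for $h\in P$, and $y\mapsto c_y(w)$ induces a homomorphism $S_w\to D$. For $a\geqslant3$ it is trivial by~(T1). For $a=2$, take $z\in Y$ inducing $-1$ on $W$. If $y\in Y_w$, then $c_{yz}=c_{zy}$ gives $c_y(-w)=c_y(w)$, so again $c_y(w)=0$.

Lemma~\ref{LemAverage} now yields an $\widehat H$-equivariant surjection $X\to D$, given by $(s,w)\mapsto s-\varphi(w)$. Since $\widehat H$ fixes $0\in D$, it is intransitive on $X$, and so $G\neq HK$.\qed

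\section{Symplectic groups}

\subsection{Setup}

As $q$ is even, we regard $G$ as a group of semi-isometries. Write $V=U\oplus W$ with $W$ totally isotropic, identify $U$ with $W^*$ as before, and put $Q_0(u+w)=\beta(u,w)$. The quadratic forms polarizing to $\beta$ are
\[
Q_v=Q_0+\beta(v,\cdot)^2\qquad(v\in V).
\]
By the Arf invariant, $Q_v$ has minus type exactly when $\Tr Q_0(v)=1$. So the forms of minus type are indexed by the set $X$ of Subsection~\ref{SecModel} for $k=\bbF_2$.

The action of $G_U$ on these forms is~\eqref{Action}. Indeed, an element $g$ stabilizing $U$ and $W$ maps $Q_v$ to $Q_{gv}$. An element $\eta\in R$ has the form $u+w\mapsto u+Nw+w$, where $\rho(x,y)=\beta(Nx,y)$ is symmetric and $r=\Tr\circ\rho$. It maps $Q_v$ to $Q_{\eta v+d}$, where $d\in U$ is defined by $\beta(d,x)^2=\rho(x,x)$. This $d$ corresponds to $\delta_r$.

In particular, $G=HK$ forces $H$ to be transitive on $W^\#$. As before, we may assume that $S$ is transitive on $W^\#$. Note that $\bbF_q\subseteq E$.

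Let $Q=Q_{u+w}$ be the form fixed by $B$. Then $B\cap L=\mathrm{O}(Q)$, and $B^{(\infty)}$ is the kernel of the Dickson invariant $\varepsilon\colon\mathrm{O}(Q)\to\bbF_2$. The group $B/B^{(\infty)}$ is cyclic~\cite[\S2.8]{KL}. Fix $\gamma\in\bbF_q$ with $\Tr(\gamma)=1$.

\subsection{The Dickson invariant}

\begin{lemma}\label{LemDickson}
If $h=(g,r)\in L_U$ fixes $Q$, then $\varepsilon(h)=r(\gamma w,w)$.
\end{lemma}

\begin{proof}
The singular vectors of $Q$ in $U$ form the hyperplane $U_1$ of $U$ perpendicular to $w$. Choose $e\in U$ with $\beta(e,w)=1$. Then $Q(e)=1$, and $e,w$ is a basis of the anisotropic plane $U_1^\perp/U_1$.

In the stabilizer of $U_1$ in $\mathrm{O}(Q)$, the unipotent radical and the Levi factor $\GL(U_1)$ lie in $\ker\varepsilon$. So $\varepsilon(h)$ can be computed on this plane. There $h$ fixes $e$ and maps $w$ to $w+\rho(w,w)e$. Preservation of $Q$ forces $\rho(w,w)\in\bbF_2$, and $h$ induces a reflection exactly when $\rho(w,w)=1$. Hence $\varepsilon(h)=\rho(w,w)=\Tr(\gamma\rho(w,w))$.
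\end{proof}

\begin{lemma}\label{LemParity}
The following statements hold.
\begin{enumerate}[{\rm(a)}]
\item If $P$ is alternating, then $\varepsilon$ vanishes on $H\cap B\cap L$.
\item If $[E:\bbF_q]$ is even and $h\in H\cap B\cap L$, then $\varepsilon(h)=1$ if and only if $h$ acts nontrivially on $\bbF_{q^2}$.
\item If $P$ is not alternating and $[E:\bbF_q]$ is odd, then $\varepsilon$ does not vanish on $P\cap B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h=(g,r)\in H\cap L$, put $c_h(x)=r(\gamma x,x)$ in case~(a). In case~(b), choose $\lambda\in\bbF_{q^2}$ with $\lambda^2+\lambda=\gamma$, so that $\lambda^q=\lambda+1$, and put
\[
c_h(x)=r(\lambda x,\lambda x)+r(x,\lambda x)+r(\gamma x,x).
\]
This expression is unchanged when $\lambda$ is replaced by $\lambda+1$. So in both cases~\eqref{Cocycle} holds, with $D=\bbF_2$.

We have $c_h(x)=0$ whenever the restriction of $r$ to $Fx$ is alternating in case~(a), or $E$-balanced in case~(b). Hence $c_h=0$ for $h\in P$, and $c_y(x)=0$ for $y\in Y_x$ by~(T1) or Lemma~\ref{LemTwo}. Lemma~\ref{LemAverage} now gives $c_h(w)=0$ for every $h\in H\cap L$ fixing $w$. With Lemma~\ref{LemDickson}, this proves~(a).

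In case~(b), an element $h$ fixing $(u,w)$ satisfies $u\circ g+u=r(w,\cdot)+\delta_r$. Evaluating at $\lambda w$ and using $c_h(w)=0$, we get
\[
\varepsilon(h)=u\big(g(\lambda w)+\lambda w\big).
\]
This is $0$ if $h$ fixes $\lambda$, and $u(w)=1$ otherwise.

For~(c), suppose that $\varepsilon$ vanishes on $P\cap B$, which is the kernel of the map $r\mapsto r(w,\cdot)+\delta_r$ from $P$ to $W^*$. Then the functional $r\mapsto r(\gamma w,w)$ factors through this map. So some $x\in W$ satisfies
\[
r(x,x)+r(w,x)+r(\gamma w,w)=0\quad\text{for all }r\in P.
\]
By the proof of Proposition~\ref{PropOrbits}(a), the only solutions are $x$ and $x+w$. This pair is $S_w$-invariant. By~(T2), every $S_w$-orbit outside $Fw$ has more than two elements, so $x=\lambda w$ with $\lambda\in F$. Transitivity of $S$ gives
\[
r(\lambda y,\lambda y)+r(y,\lambda y)+r(\gamma y,y)=0\quad\text{for all }r\in P\text{ and }y\in W.
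\]
The first and third terms are additive in $y$, so polarization gives $\lambda\in E$. The identity then says that $(\lambda^2+\lambda+\gamma)w\in A(w)=0$. Thus $\lambda$ generates $\bbF_{q^2}$ over $\bbF_q$, although $[E:\bbF_q]$ is odd. This contradiction proves~(c).
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain} for symplectic groups}

First let $P$ be alternating. By Proposition~\ref{PropOrbits}(b) and Lemma~\ref{LemTrace} with $k=\bbF_2$, we have $G=HB$ exactly when $|E|\leqslant4$ and $H$ induces $\Aut(E)$. In that case $H\cap B$ acts trivially on $E\supseteq\bbF_q$, and so lies in $L$. Lemma~\ref{LemParity}(a) gives $H\cap B\leqslant B^{(\infty)}$. Hence $G=HK$ exactly when $K=B$, which is~(d).

Now let $P$ be non-alternating, and assume~\eqref{Outer}. By Proposition~\ref{PropOrbits}(a), $L=Y(B\cap L)$. We claim that $G=HK$ if and only if $\varepsilon$ is nonzero on $K\cap L$ or on $H\cap B\cap L$.

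Either alternative gives $L=(H\cap L)(K\cap L)$, and hence $G=HK$. Conversely, let $B=(H\cap B)K$. Then the image of $H\cap B$ or of $K$ contains the Sylow $2$-subgroup of the cyclic group $B/B^{(\infty)}$. That image contains $(B\cap L)/B^{(\infty)}$, which proves the claim.

The first alternative means that $K\geqslant B\cap L$. For the second, note that $H\cap L=Y(H\cap B\cap L)$ and that $Y$ acts trivially on $E$. By Lemma~\ref{LemParity}(b) and~(c), the second alternative fails exactly when $E$ contains $\bbF_{q^2}$ and $H\cap L$ fixes this subfield pointwise. This gives~(e), and completes the proof of Theorem~\ref{ThmMain}.\qed

\section{Factorizations missing from the tables}

\subsection{Proof of Theorem~\ref{ThmMissing}}\label{SecDirect}

Let $H=R{:}S\leqslant G_U$, where $S=\SL_a(q^2)$ lies in a Levi factor. Let $K=\Omega(Q)$, where $Q$ is a quadratic form of minus type polarizing to $\beta$.

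Every such form restricts to $U$ as the square of a nonzero linear functional, and $S$ is transitive on these functionals. A form of minus type that agrees with $Q$ on $U$ is $Q+\beta(u,\cdot)^2$ for some $u\in U$ with $\Tr Q(u)=0$. The trace condition provides $s\in\bbF_q$ with $s+s^2Q(u)=1$. The transvection $x\mapsto x+s\beta(x,u)u$ lies in $R$ and maps $Q$ to that form. Therefore $G=H\,\mathrm{O}(Q)$.

The reflection in a nonsingular vector of $U$ lies in $R$ and in $\mathrm{O}(Q)\setminus K$. Hence $G=HK$.

Suppose that $(G,H,K)$ tightly contains a tabulated triple $(G_0,H_0,K_0)$, with the factors in the matching order. Then
\[
G_0=G,\qquad K_0=\Omega^-_{2m}(q),\qquad H_0/\bfO_2(H_0)\cong\SL_a(q^2),\qquad\bfO_2(H_0^{(\infty)})\neq1.
\]
Only two kinds of entries of~\cite{GLWX} have this socle and solvable residuals of these shapes. Some entries for $\Sp_8(2)$ in Table~10.9 do, but their nonsolvable composition factor is $\mathrm{A}_6$ or $\mathrm{A}_7$. The others are rows~7--11 of Table~10.8, where the composition factor forces the parameter $b$ to be $2$. In row~7 the quotient $H_0/\bfO_2(H_0)$ is not perfect. In rows~8--11, since $b$ is even, $K_0$ properly contains $\Omega^-_{2m}(q)$. So no entry applies.\qed

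\begin{remark}
The factorization itself also follows from~\cite[Lemma~8.43(d)]{GLWX}. It is lost in the last paragraph of the proof of Proposition~8.51 there. That paragraph takes the group induced on $U$ by $H_4\cap K_1$ to involve field automorphisms of order $b_2$, the $2$-part of $b$. By Lemma~\ref{LemParity}(b), the order is only $b_2/2$.
\end{remark}

\subsection{Comparison of parameters}

Let $b=[F:\bbF_q]$. Since $F\otimes_{\bbF_q}F\cong F^b$, every $\bbF_q$-balanced form is uniquely a sum $\sum r_i$ over $i\in\mathbb{Z}/b\mathbb{Z}$, where $r_i$ has \emph{type $i$}, meaning that
\[
r_i(\lambda x,y)=r_i(x,\lambda^{q^i}y)\quad\text{for all }\lambda\in F.
\]
Hence $[E:\bbF_q]$ is the greatest common divisor of $b$ and the types that occur in members of $P$.

The module $U_{(b)}(i)$ of~\cite{GLWX} involves the types $\pm i$. In the unitary case, where $[F:\bbF_q]$ is written $2b$, it involves the types $\pm(2i-1)$. Thus $[E:\bbF_q]$ is the number $\gcd(I,b)$, respectively $\gcd(2I-1,b)$, of that paper. Parts~(a), (b) and~(d) of Theorem~\ref{ThmMain} recover its conditions on this number. Part~(e) shows that in rows~7 and~8 of Table~10.8 the relevant parity is that of $\gcd(I,b)$, and not that of $b$.

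\subsection{Further examples}\label{SecMore}

The first example shows that it is not enough to add the groups with $P=R$ to the tables.

\begin{example}
Let $G=\Sp_{8a}(q)$ with $q$ even and $a\geqslant2$, and let $S=\SL_a(q^4)$ act on $W=\bbF_{q^4}^a$. Let $P$ consist of the forms in $R$ with no component of type~$2$. It contains $\Tr(x_1y_1)$ and $\Tr(x_1^qy_1+x_1y_1^q)$, so it is not alternating and $E=\bbF_q$. It does not contain $\Tr(x_1^{q^2}y_2+x_2y_1^{q^2})$, so $P\neq R$. Theorem~\ref{ThmMain}(e) gives
\[
G=(P{:}S)\,\Omega^-_{8a}(q).
\]
The inspection in Subsection~\ref{SecDirect}, now with $b=4$, shows that this factorization is also missing.
\end{example}

The second example has a different cause: $H$ need not split over $P$.

\begin{example}
Let $G=\Omega^+_{8a}(2)$ with $a\geqslant2$ even, and let $K=B=\Sp_{8a-2}(2)$. Let $S=\Sp_a(16)$ preserve the standard symplectic form $\omega$ on $W=\bbF_{16}^a$. Let $P_1$ be the group of alternating forms of type~$2$; it contains $\Tr(x_1^4y_2+x_2y_1^4)$. By Lemma~\ref{LemAnn}(c), $P_0=[P_1,S]$ is nonzero. The group $N=P_0{:}S$ is perfect.

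Let $\theta$ square the coordinates of $W$, choose $\kappa\in\bbF_{16}$ with $\Tr(\kappa)=1$, and put $h=(\theta,\Tr(\kappa\omega))$. Then $h$ normalizes $N$, and $h^4=(1,\Tr\omega)\notin N$. So $H=N\langle h\rangle$ has $H^{(\infty)}=N$, and $H/N$ is cyclic of order~$8$. Here $P=P_0\oplus\langle\Tr\omega\rangle$ and $E=\bbF_4$, on which $h$ acts nontrivially. Theorem~\ref{ThmMain}(b) gives $G=HK$.

The only entries of~\cite{GLWX} that could be tightly contained in $(G,H,K)$ are rows~1 and~2 of Table~10.6. Row~1 requires $\gcd(I,b)=1$, whereas only even types occur in $P$. In row~2, $H_0$ is a split extension of a $2$-group by $\Sp_a(16){:}4$. Such a subgroup of $H$ contains an element of order~$4$ acting nontrivially on $\bbF_4$. But every element of $H$ acting nontrivially on $\bbF_4$ generates $H/N$, and so has order divisible by~$8$. Thus this family is missing as well.
\end{example}

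\end{document}
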